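\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbZ}{{\mathbb Z}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the dynamical Rosenlicht theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a semigroup of dominant rational self-maps of an irreducible
variety $X$ over a field $k$. J.~P.~Bell, D.~Ghioca and Z.~Reichstein used
the Hilbert scheme to show that rational invariants separate the orbit
closures of very general points of $X$. We deduce their theorem from
elementary linear algebra over $k(X)$. The argument does not require $X$
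to be quasi-projective, and it also covers points at which some elements
of $G$ are undefined.
\end{abstract}

\maketitle

\section{Introduction}

In 1956 M.~Rosenlicht proved a basic result on quotients by algebraic
groups~\cite[Theorem 2]{rosenlicht}. Over an algebraically closed field it
can be phrased as follows.

\begin{theorem} \label{thm.rosenlicht}
If an algebraic group $G$ acts on an irreducible variety $X$, then on some
$G$-invariant dense open subset $X_0 \subset X$ the orbits are the fibers
of a surjective morphism $\phi \colon X_0 \to Z$ with
$\phi^* k(Z) = k(X)^G$.
\end{theorem}

J.~P.~Bell, D.~Ghioca and Z.~Reichstein~\cite[Theorem 1.2]{BGR} found an
analogue for an arbitrary semigroup of dominant rational maps. Here we
give a short and self-contained proof of their theorem.

By a variety we mean a reduced separated scheme of finite type over a
field $k$. Write $D_g$ for the indeterminacy locus of a rational map
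$g \colon X \dasharrow X$. Following~\cite{BGR}, we call $Y \subset X$
\emph{$g$-invariant} if $g(Y \setminus D_g) \subset Y$, and
\emph{$G$-invariant} if this holds for all $g \in G$. For a field
extension $K/k$, the \emph{orbit} of $x \in X(K)$ is
\[ G \cdot x := \{ g(x) \mid g \in G, \ x \notin D_g \} \subset X_K . \]

\begin{theorem} \label{thm.main}
Let $X$ be an irreducible variety over a field $k$, and let $G$ be a
non-empty semigroup of dominant rational $k$-maps $X \dasharrow X$.
One can find a dense open subvariety $X_0 \subset X$, a dominant morphism
$\phi \colon X_0 \to Z$, and countably many closed $G$-invariant
subvarieties $Y_1, Y_2, \ldots \subsetneq X$, each containing
$X \setminus X_0$, such that the following hold.

\smallskip
(a) For every $g \in G$, the rational maps $\phi \circ g$ and $\phi$
coincide.

\smallskip
(b) If $K/k$ is a field extension and $x, y \in X(K)$ lie on none of the
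$Y_i$, then $\phi(x) = \phi(y)$ if and only if
$\overline{G \cdot x} = \overline{G \cdot y}$ in $X_K$.

\smallskip
(c) $\phi^* k(Z) = k(X)^G$. Moreover, if a dominant rational map
$\phi' \colon X \dasharrow Z'$ satisfies (a), and satisfies (b) for points
lying over the generic point of $X$, then $k(X)^G$ is purely inseparable
over $(\phi')^* k(Z')$.

\smallskip
(d) $X_0$ is $g$-invariant for every $g \in G$ that is an automorphism of
$X$. More generally, if $g \in G$ is birational, then
$g(X_0 \setminus D_g) \subset X_0 \cup D_{g^{-1}}$.

\smallskip
(e) For $x$ as in (b), the fiber $\phi^{-1}(\phi(x))$ is the closure of
$(G \cdot x) \cap X_0$ in $(X_0)_K$.
\end{theorem}

Informally, \emph{a very general orbit is dense in its fiber of the
rational quotient}. We add some comments on the statement and on earlier
work.

\smallskip
(1) Parts (a)--(e) correspond to those of~\cite[Theorem 1.2]{BGR}. Three
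hypotheses made there turn out to be unnecessary: that $X$ is
quasi-projective, that $x$ and $y$ avoid every $D_g$, and that $G$ is a
monoid in (d) and (e). The second of these can exclude all $k$-points when
$G$ is uncountable, even if $k = \C$.

\smallskip
(2) Two assertions about invariance in~\cite[Theorem 1.2]{BGR} need to be
interpreted. First, the exceptional subvarieties there lie in $X_0$. They
are our $Y_i \cap X_0$, which are invariant when $G$ is regarded as a
semigroup of rational self-maps of $X_0$. Second, part (d) is stated there
for all invertible $g \in G$. If this is meant to include birational maps
that are not automorphisms, then one must disregard points sent into
$D_{g^{-1}}$, as we have done. Without these provisos both assertions are
false; see Examples~\ref{ex.d} and~\ref{ex.Y}.

\smallskip
(3) For a single map over $\C$, the theorem goes back to E.~Amerik and
F.~Campana~\cite[Theorem 4.1]{AC}. The proof of the general case
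in~\cite{BGR} arranges the orbit closures in a flat family, defines $\phi$
as the resulting map to the Hilbert scheme, and then compares $k(Z)$ with
$k(X)^G$. We go in the opposite direction and define $\phi$ by
$k(Z) = k(X)^G$. Lemma~\ref{lem.artin} shows that the linear relations
satisfied by regular functions along the generic orbit are defined over
this field. After specialization they depend only on $\phi(x)$, and the
theorem follows. No Hilbert scheme, Chow variety, flatness or dimension
theory is involved.

\smallskip
(4) Lemma~\ref{lem.artin} is E.~Artin's lemma from Galois
theory~\cite{artin}, arranged so that neither inverses nor an identity
element are used. Starting from $k(X)^G$ and applying Artin's lemma is a
known route to Theorem~\ref{thm.rosenlicht}; see~\cite{springer}
and~\cite[\S 14.5]{FR}. The closest argument of this kind is due to
A.~Regeta, C.~Urech and I.~van Santen~\cite[Theorem 3.3, Lemma 3.5]{RUS}.
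They obtain a geometric quotient for groups generated by countably many
irreducible algebraic families of birational maps through the identity.
Their passage from the lemma to orbits relies on these families, on
flatness and on constructibility. The invariance of the coefficients of
suitably normalized equations of the generic orbit is also familiar in
computational invariant theory; see~\cite[\S 2.3]{HK}.

From~\cite[Proposition 2.1, Lemma 3.1]{BGR} we borrow the idea of defining
the exceptional sets by determinants, and of proving their invariance by
the substitution $g_i \mapsto g_i h$. None of the results just cited is
assumed below.

\section{Linear relations over the field of invariants}
\label{sect.artin}

Set $L := k(X)$. Each $g \in G$ induces a field embedding
$g^* \colon L \to L$, $f \mapsto f \circ g$, and $(gh)^* = h^* g^*$. Let
$F := k(X)^G$ be the subfield of elements fixed by every $g^*$.

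\begin{lemma} \label{lem.artin}
Let $f_1, \dots, f_n \in L$, not all zero. After renumbering them, there
exist $1 \leqslant r \leqslant n$ and $g_1, \dots, g_r \in G$ such that
\[ \det (g_i^* f_j)_{1 \leqslant i, j \leqslant r} \neq 0
\qquad \text{and} \qquad f_1, \dots, f_n \in F f_1 + \dots + F f_r . \]
\end{lemma}

\begin{proof}
Consider the matrix $(g^* f_j)$ over $L$, with one row for each $g \in G$
and with $n$ columns. Let $r$ be its rank. After renumbering, it has a
non-singular submatrix $B = (g_i^* f_j)_{1 \leqslant i, j \leqslant r}$,
and its first $r$ columns span the others. Thus for
$f \in \{ f_1, \dots, f_n \}$ there are $c_1, \dots, c_r \in L$ with
\begin{equation} \label{e.columns}
g^* f = \sum_{j=1}^r c_j \, g^* f_j \quad \text{for all $g \in G$.}
\end{equation}
Let $h \in G$. Apply $h^*$ to this equation for $g = g_i$, and subtract the
equation for $g = g_i h$. The result is
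\[ \sum_{j=1}^r (h^* c_j - c_j) \, h^* g_i^* f_j = 0 ,
\qquad i = 1, \dots, r . \]
This linear system has determinant $h^*(\det B) \neq 0$, so
$h^* c_j = c_j$. Hence $c_j \in F$ for all $j$. Now~\eqref{e.columns} reads
$g^*(f - \sum_j c_j f_j) = 0$, and $f = \sum_j c_j f_j$ because $g^*$ is
injective.
\end{proof}

\section{The quotient map and the exceptional sets}
\label{sect.exceptional}

As a subextension of the finitely generated extension $L/k$, the extension
$F/k$ is finitely generated. Choose an irreducible variety $Z$ with
function field $F$. The inclusion $F \subset L$ gives a dominant rational
map $\phi \colon X \dasharrow Z$ with $\phi \circ g = \phi$ for all
$g \in G$. Let $X_0$ be the domain of definition of $\phi$.

Suppose that $h \colon X \dasharrow X$ is dominant and
$\phi \circ h = \phi$. The composite $\phi \circ h$ is defined at $x$
whenever $h$ is defined at $x$ and $\phi$ is defined at $h(x)$. Therefore
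\begin{equation} \label{e.domain}
x \notin D_h \ \text{ and } \ h(x) \in X_0
\quad \Longrightarrow \quad
x \in X_0 \ \text{ and } \ \phi(x) = \phi(h(x)) .
\end{equation}

For $x \in X_0(K)$ put $\Phi_x := \phi^{-1}(\phi(x))$, a closed subset of
$(X_0)_K$. If $S \subset X_K$ and $U \subset X$ is open, we abbreviate
$S \cap U_K$ to $S \cap U$.

\begin{proposition} \label{prop.main}
Let $f_1, \dots, f_n$ be regular functions, not all zero, on an open subset
$U \subset X$. There is a closed $G$-invariant subvariety
$Y \subsetneq X$, containing $X \setminus X_0$, for which the following is
true. Let $K/k$ be a field extension, let $x \in X(K)$ lie outside $Y$, and
let $p$ be a $K$-linear combination of $f_1, \dots, f_n$. If $p$ vanishes on
$(G \cdot x) \cap X_0 \cap U$, then it vanishes on $\Phi_x \cap U$ and on
$(G \cdot x) \cap U$.
\end{proposition}

\begin{proof}
Renumber the functions and choose $r$ as in Lemma~\ref{lem.artin}. Then
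\begin{equation} \label{e.relations}
f_l = \sum_{j=1}^r \phi^*(c_{lj}) \, f_j , \qquad l = 1, \dots, n,
\end{equation}
for some $c_{lj} \in k(Z)$. Let $Z_1 \subset Z$ be a dense open subset on
which all $c_{lj}$ are regular, and let
$X_1 := \phi^{-1}(Z_1) \subset X_0$. Define $W$ as the set of points
$x \in X_1$ for which there exist $g_1, \dots, g_r \in G$, defined at $x$,
such that
\begin{equation} \label{e.W}
g_1(x), \dots, g_r(x) \in X_0 \cap U \quad \text{and} \quad
\det \big( (f_j \circ g_i)(x) \big)_{1 \leqslant i, j \leqslant r} \neq 0 .
\end{equation}
For each tuple $(g_i)$ these are open conditions on $x$, so $W$ is open.
By Lemma~\ref{lem.artin} it contains the generic point of $X$. Suppose
that $h \in G$ is defined at $x$, and that $h(x) \in W$ with associated
tuple $(g_i)$. Then $x \in X_1$ by~\eqref{e.domain}, and the tuple
$(g_i h)$ shows that $x \in W$. Thus $Y := X \setminus W$ is a proper
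closed $G$-invariant subvariety containing $X \setminus X_0$.

Now let $x \in W(K)$ and $p = \sum_l \lambda_l f_l$ with
$\lambda_l \in K$. Set
\[ q := \sum_{j=1}^r \mu_j f_j , \qquad \text{where} \quad
\mu_j := \sum_{l=1}^n \lambda_l \, c_{lj}(\phi(x)) \in K . \]
Since $X$ is integral, \eqref{e.relations} is an identity of regular
functions on $X_1 \cap U$. Restricting it to the fiber shows that $p = q$
on $\Phi_x \cap U$. Applying $g^*$ to~\eqref{e.relations}, for $g \in G$,
gives the identity
\[ f_l \circ g = \sum_{j=1}^r \phi^*(c_{lj}) \, (f_j \circ g) \]
of regular functions on $X_1 \cap g^{-1}(U)$. Evaluating it at $x$,
whenever $g(x)$ is defined and lies in $U$, shows that $p = q$ on
$(G \cdot x) \cap U$ as well.

Finally, take $g_1, \dots, g_r$ as in~\eqref{e.W}. If $p$ vanishes on
$(G \cdot x) \cap X_0 \cap U$, then
\[ \sum_{j=1}^r \mu_j f_j(g_i(x)) = p(g_i(x)) = 0 ,
\qquad i = 1, \dots, r . \]
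By~\eqref{e.W}, every $\mu_j$ is zero. Hence $q = 0$, and $p$ vanishes on
both sets.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.main}}
\label{sect.conclusion}

Cover $X$ by finitely many non-empty affine open subsets. For each member
$U$ of the cover, choose a sequence $f_1 = 1, f_2, f_3, \ldots$ spanning
$k[U]$ over $k$, for instance the monomials in a finite set of generators.
Apply Proposition~\ref{prop.main} to $f_1, \dots, f_n$ for every $U$ and
every $n \geqslant 1$. Let $Y_1, Y_2, \ldots$ be the resulting
subvarieties.

Suppose that $x \in X(K)$ lies on none of them. Every regular function on
$U_K$ is a $K$-linear combination of $f_1, \dots, f_n$ for some $n$. As
$U_K$ is affine, the proposition says that $\Phi_x \cap U$ and
$(G \cdot x) \cap U$ lie in the closure of $(G \cdot x) \cap X_0$. This
holds for every $U$ in the cover. Conversely, $(G \cdot x) \cap X_0$ is
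contained in $G \cdot x$ and, by~\eqref{e.domain}, in $\Phi_x$. Hence
\begin{equation} \label{e.closures}
\overline{G \cdot x} \; = \; \overline{(G \cdot x) \cap X_0}
\; = \; \overline{\Phi_x} \qquad \text{in $X_K$.}
\end{equation}

\smallskip
(a) This holds by the construction of $\phi$.

\smallskip
(b) and (e). Since $\Phi_x$ is closed in $(X_0)_K$, we have
$\overline{\Phi_x} \cap X_0 = \Phi_x$. Intersecting~\eqref{e.closures} with
$X_0$ therefore gives (e). It also follows that
$\overline{G \cdot x} = \overline{G \cdot y}$ if and only if
$\Phi_x = \Phi_y$. As $x \in \Phi_x$, the latter is equivalent to
$\phi(x) = \phi(y)$.

\smallskip
(c) The equality $\phi^* k(Z) = F$ holds by construction. Given $\phi'$,
put $F' := (\phi')^* k(Z') \subset F$. Let $K$ be an algebraic closure of
$L$ and let $\tau$ be an automorphism of $K$ over $F'$. The inclusion
$L \subset K$ and the embedding $\tau|_L$ define points $x, y \in X(K)$ over
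the generic point, with $\phi'(x) = \phi'(y)$. Their orbit closures thus
agree, so $\phi(x) = \phi(y)$ by (b). This means that $\tau$ fixes $F$
pointwise. Since $K$ is algebraically closed, an element of $K$ fixed by
all such $\tau$ is purely inseparable over $F'$.

\smallskip
(d) Let $g \in G$ be birational, $x \in X_0 \setminus D_g$ and
$g(x) \notin D_{g^{-1}}$. Then $\phi \circ g^{-1} = \phi$ and
$g^{-1}(g(x)) = x \in X_0$. Applying~\eqref{e.domain} with $h = g^{-1}$ at
the point $g(x)$ gives $g(x) \in X_0$. If $g$ is an automorphism, then
$D_{g^{-1}}$ is empty, so $X_0$ is $g$-invariant. \qed

\section{A corollary and two examples}
\label{sect.examples}

The next statement extends~\cite[Corollary 6.1]{BGR} from regular maps to
rational maps.

\begin{cor} \label{cor.dense}
In the setting of Theorem~\ref{thm.main}, assume that $k$ is uncountable
and algebraically closed, and that $k(X)^G = k$. Then some $x \in X(k)$ has
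a dense orbit.
\end{cor}

\begin{proof}
Here $Z = \Spec k$. Over such a field, countably many proper closed
subvarieties cannot cover $X(k)$. Choose $x \in X(k)$ outside every $Y_i$
and apply Theorem~\ref{thm.main}(e).
\end{proof}

We end by justifying the two provisos in comment (2) of the Introduction.
Let $k = \C$ and $X = \bbA^2$, with coordinates $u, v$ and origin $o$. For
a non-constant polynomial $P(u)$, set
\[ g_P(u, v) := \big( P(u), \; P(u) \, v / u \big) . \]
In the birational coordinates $u$ and $t := v/u$, this is the map
$(u, t) \mapsto (P(u), t)$. If $G$ is an infinite semigroup of such maps,
then $k(X)^G = k(t)$. Indeed, $k(t)(u)$ has finite degree over any subfield
strictly containing $k(t)$, so it has only finitely many endomorphisms over
such a subfield.

Let $\phi \colon X_0 \to Z$ be \emph{any} dominant morphism from a dense
open subset of $X$ with $\phi^* k(Z) = k(t)$. Then $Z$ is a curve, and
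$\phi$ is constant on a general line through $o$. If $o$ belonged to $X_0$,
all these constants would equal $\phi(o)$, and $\phi$ would be constant.
Hence $o \notin X_0$.

\begin{example} \label{ex.d}
Let $G = \{ g_{u+n} \mid n \in \bbZ \}$, a group of birational maps. For
$n \neq 0$, the map $g_{u+n}$ is defined along the line $u = -n$ and
contracts it to $o$. The dense open set $X_0$ meets one of these lines.
Thus no choice of $X_0$ satisfies $g(X_0 \setminus D_g) \subset X_0$ for all
$g \in G$, and the term $D_{g^{-1}}$ cannot be omitted from
Theorem~\ref{thm.main}(d).
\end{example}

\begin{example} \label{ex.Y}
Let $P = u(u-1)$, and let $G$ be the monoid generated by the morphism
$g = g_P$, that is, $g(u, v) = ((u-1)u, \, (u-1)v)$. Put $a_0 = 1$ and
choose $a_{n+1}$ with $P(a_{n+1}) = a_n$. The $a_n$ are distinct, because
$a_n$ first reaches the fixed point $0$ of $P$ after $n+1$ steps. The map
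$g^{n+1}$ contracts the line $u = a_n$ to $o$, which is fixed by $g$.

Any $X_0$ contains a closed point $x$ on one of these lines. The orbit of
$x$ is finite, whereas the fiber of $\phi$ through $x$ is a curve. So part
(e) forces $x$ to lie on some $Y_i$. If $g(Y_i) \subset Y_i$, then
$o \in Y_i$. Thus the exceptional subvarieties cannot be both contained in
$X_0$ and $G$-invariant as subsets of $X$.
\end{example}

\end{document}
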